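\documentclass[10pt, letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem*{question}{Question}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\madm}{\mathrm{m}_{\mathrm{ADM}}}
\newcommand{\Scal}{\mathrm{Scal}}

\begin{document}
\title{The sign of the mass and Nash embeddings of asymptotically flat manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that, in dimension at least four, every asymptotically flat submanifold of Euclidean space has nonnegative ADM mass, whatever its codimension and whatever the sign of its scalar curvature. Conversely, we prove Nash embedding theorems with flat asymptotics. In particular, an asymptotically Schwarzschild three-manifold of nonzero mass embeds with its natural rate of decay if and only if the mass is positive. We answer a question of Mirandola and Vit\'orio, together with its analogue for each Gauss--Bonnet--Chern mass, and we extend the mass formula of de Sousa and Gir\~ao to submanifolds that are not graphs.
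\end{abstract}

\section{Introduction}

Let $(M^n,g)$, $n\geq 3$, be a complete connected Riemannian manifold without boundary. A \emph{chart at infinity} is a diffeomorphism $x$ from the complement of a compact subset of $M$ onto the exterior of a ball in $\R^n$, such that $M\setminus\{|x|>R\}$ is compact for large $R$. We set $r=|x|$, and we write $u=O_k(r^a)$, $k\leq\infty$, when $\partial^ju=O(r^{a-j})$ for every integer $0\leq j\leq k$. The manifold is \emph{asymptotically flat of order} $\tau>0$ if $g_{ij}-\delta_{ij}=O_2(r^{-\tau})$ in some chart at infinity, and \emph{smoothly} so if $O_2$ can be replaced by $O_\infty$. For a metric on $\R^n$, the chart is understood to be the standard one.

When $\tau>(n-2)/2$ and the scalar curvature $\Scal$ is integrable, the ADM mass \cite{ADM}
$$
\madm=\frac{1}{2(n-1)\omega_{n-1}}\lim_{r\to\infty}\int_{S_r}(g_{ij,i}-g_{ii,j})\nu_j\,dS_r
$$
is finite and does not depend on the chart \cite{B,C}. Here $S_r$ is the coordinate sphere with its Euclidean measure, $\nu=x/r$, and $\omega_{n-1}$ is the area of the unit sphere.

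Ge, Wang and Wu \cite{GWW} defined an analogous invariant for each integer $1\leq q<n/2$. The tensor
$$
P_{(q)}^{ijkl}=\frac{1}{2^q}\,\delta^{a_1\cdots a_{2q-2}ij}_{b_1\cdots b_{2q}}\Big(\prod_{s=1}^{q-1}R_{a_{2s-1}a_{2s}}{}^{b_{2s-1}b_{2s}}\Big)g^{b_{2q-1}k}g^{b_{2q}l}
$$
is divergence free and has the symmetries of the curvature tensor, and $L_{(q)}=P_{(q)}^{ijkl}R_{ijkl}$ is the $q$-th Gauss--Bonnet curvature. Call an order $\tau$ \emph{$q$-admissible} if $\tau>(n-2q)/(q+1)$. For such orders, and for integrable $L_{(q)}$, the Gauss--Bonnet--Chern (GBC) mass is
\begin{equation}\label{GBC}
\mathrm{m}_q=c_q(n)\lim_{r\to\infty}\int_{S_r}P_{(q)}^{ijkl}g_{jk,l}\nu_i\,dS_r,\qquad c_q(n)=\frac{(n-2q)!}{2^{q-1}(n-1)!\,\omega_{n-1}},
\end{equation}
and $\mathrm{m}_1=\madm$. The model is the $q$-th Schwarzschild metric
$$
g^q_m=\Big(1+\frac{m}{2r^{\tau_q}}\Big)^{4/\tau_q}\delta,\qquad \tau_q=\frac{n-2q}{q}.
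$$
We call $(M,g)$ \emph{asymptotically $q$-Schwarzschild} with parameter $m$ if $g-g^q_m=O_\infty(r^{-\tau_q-\varepsilon})$ for some $\varepsilon>0$. In that case $\mathrm{m}_q=m^q$. We omit $q$ when it equals $1$.

The positive mass theorem asserts that $\Scal\geq0$ implies $\madm\geq0$, with equality only for Euclidean space. It is due to Schoen and Yau \cite{SY} in dimension three and to Witten \cite{W} for spin manifolds; for arbitrary dimension see Brendle and Wang \cite{BW}. Elementary extrinsic proofs were found by Lam for graphs of codimension one \cite{L}, by Huang and Wu for hypersurfaces \cite{HW} (see also \cite{deLG}), and by Mirandola and Vit\'orio for graphs with flat normal bundle \cite{MV}. The same method shows that $L_{(q)}\geq0$ implies $\mathrm{m}_q\geq0$ for graphs of codimension one \cite{GWW}. For graphs with flat normal bundle this was proved by Li, Wei and Xiong when $q=2$ \cite{LWX} and by de Sousa and Gir\~ao for every $q$ \cite{dSG}.

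In view of Nash's embedding theorem \cite{N}, one may hope that the extrinsic method loses no generality once the codimension is arbitrary. The following question appears at the end of the introduction of \cite{MV}.

\begin{question}[Mirandola--Vit\'orio]
Is there a Nash theorem which realizes asymptotically flat manifolds as graphs of arbitrary codimension? If so, can the normal bundle be made flat?
\end{question}

A related problem, posed in \cite[Remark 2]{dSG}, is to find a mass formula for submanifolds which are not graphs. This article settles both. The first question turns out to depend on the dimension, on the order of decay and on the sign of the mass.

Following \cite{dSG}, a smooth map $f$ from the exterior of a ball of $\R^n$ to $\R^N$ is \emph{asymptotically flat of order} $\tau$ if
$$Df=O_2(r^{-\tau/2}).$$
The metric $g_{ij}=\delta_{ij}+\langle f_i,f_j\rangle$ of its graph is then asymptotically flat of order $\tau$. An \emph{asymptotically flat submanifold} of order $\tau$ is a connected, properly embedded submanifold $M^n\subset\R^n\times\R^N$ which coincides with such a graph outside a compact set. It is an \emph{entire graph} if it is a graph over all of $\R^n$. We use the same terms for spacelike submanifolds of the Minkowski space $\R^n\times\R^{N,1}$.

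We begin with a positive mass theorem which assumes nothing about the normal bundle or the sign of the curvature.

\begin{theorem}\label{T1}
Let $M^n$ be an asymptotically flat submanifold of Euclidean space, of any codimension, of order $\tau>(n-2)/2$ and with integrable scalar curvature. If $n=3$, assume that $\tau\geq1$. Then
$$\madm\geq0.$$
If $\madm=0$ and $\Scal\geq0$ outside a compact set, then $M$ lies in an affine $n$-plane outside a compact set. If $\madm=0$ and $\Scal\geq0$ everywhere, then $M$ is an affine $n$-plane.
\end{theorem}

\begin{rmk}
Lam \cite{L} noticed that the inequality needs no curvature hypothesis for rotationally symmetric graphs of codimension one. For hypersurfaces, the last assertion is due to Huang and Wu \cite{HW}. Our proof does not use the positive mass theorem.
\end{rmk}

The next theorem says that the obstruction disappears if we allow either slow decay or one timelike direction. In all our existence results the codimension depends only on $n$.

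\begin{theorem}\label{T2}
Let $(M^n,g)$ be smoothly asymptotically flat of order $\tau>0$.
\begin{enumerate}
\item[(i)] If $\tau<1$, then $(M,g)$ is isometric to an asymptotically flat submanifold of Euclidean space of order $\tau$. If $M=\R^n$, the submanifold can be taken to be an entire graph.
\item[(ii)] For any $\tau$, $(M,g)$ is isometric to a spacelike asymptotically flat submanifold of Minkowski space of order $\tau$.
\end{enumerate}
\end{theorem}

Part (i) applies to metrics on $\R^3$ of negative mass, so the condition $\tau\geq1$ in Theorem \ref{T1} is sharp. For metrics with Schwarzschild asymptotics we obtain an exact criterion.

\begin{theorem}\label{T3}
Let $1\leq q<n/2$ and let $(M^n,g)$ be asymptotically $q$-Schwarzschild with parameter $m\neq0$.
\begin{enumerate}
\item[(i)] If $n<3q$, then $(M,g)$ is isometric to an asymptotically flat submanifold of Euclidean space of order $\tau_q$.
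\item[(ii)] If $n=3q$, the same conclusion holds if and only if $m>0$.
\item[(iii)] If $n>3q$, there is a chart at infinity in which $g$ is the metric of the Euclidean graph of an asymptotically flat map of order $\tau_q$ if and only if $m>0$.
\end{enumerate}
If $M=\R^n$, the submanifolds in (i) and (ii) can be taken to be entire graphs.
\end{theorem}

For odd $q$, the condition $m>0$ means $\mathrm{m}_q>0$. The physical case $n=3$, $q=1$ falls under (ii). Combined with \cite{SY}, it shows that \emph{every asymptotically Schwarzschild three-manifold with $\Scal\geq0$ is an asymptotically flat submanifold of order one}. By Theorem \ref{T1}, this embedding statement in turn implies the positive mass inequality for these manifolds.

We can now answer the Question, which is the case $q=1$ of the following result.

\begin{theorem}\label{T4}
Let $1\leq q<n/2$.
\begin{enumerate}
\item[(i)] If $n\leq3q$, every smoothly asymptotically flat metric on $\R^n$ of $q$-admissible order is isometric to an entire Euclidean graph of $q$-admissible order.
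\item[(ii)] If $n>3q$, there is a metric on $\R^n$ which is not isometric to any asymptotically flat submanifold of Euclidean space of $q$-admissible order.
\item[(iii)] For every $n\geq3$, there is a metric on $\R^n$ which has no isometric immersion with flat normal bundle into any Euclidean space.
\end{enumerate}
The metrics in (ii) and (iii) have $\Scal\geq0$ and agree with a Schwarzschild metric of positive mass outside a ball.
\end{theorem}

\begin{rmk}
The contrast between $n=3$ and $n\geq4$ has a Lorentzian counterpart. The gravitational time delay diverges logarithmically in three space dimensions and is finite in higher ones; see Penrose, Sorkin and Woolgar \cite{PSW} and Cameron and Dunajski \cite{CD}. The length comparison which proves Theorem \ref{T4}(ii) is a Riemannian relative of those arguments.
\end{rmk}

To state the mass formula, let $M$ be an orientable asymptotically flat submanifold of Euclidean or Minkowski space, with second fundamental form $B$. Let $\Omega=dx_1\wedge\dots\wedge dx_n$, regarded as a constant $n$-form on the ambient space, and orient $M$ so that $\Omega$ is positive on the end. Let $E_1,\dots,E_n$ be a positive orthonormal tangent frame, and put $J=\Omega(E_1,\dots,E_n)$. We write $\Omega_k(\eta)$ for this expression with $E_k$ replaced by $\eta$, and $\Omega_{kl}(\eta,\zeta)$ when in addition $E_l$ is replaced by $\zeta$. Set
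$$
T_{ik}=\sum_{j,l}P_{(q)}^{ijkl}B_{jl},\qquad Q_{(q)}=\sum_i\sum_{k\neq l}\Omega_{kl}(T_{ik},B_{il}).
$$
The functions $J$ and $Q_{(q)}$ do not depend on the frame.

\begin{theorem}\label{T5}
If the order of $M$ is $q$-admissible and $L_{(q)}$ is integrable, then
\begin{equation}\label{formula}
\mathrm{m}_q=c_q(n)\int_M\Big(\frac12JL_{(q)}-Q_{(q)}\Big)\,dM .
\end{equation}
For Euclidean submanifolds with flat normal bundle, $Q_{(q)}=0$.
\end{theorem}

On an entire graph $J=(\det g_{ij})^{-1/2}$, and \eqref{formula} is the formula of \cite[Theorem 1]{dSG}. Like that formula, it descends from Reilly's divergence identities \cite{R}. By Theorem \ref{T2}(ii), it computes the GBC mass of \emph{every} orientable, smoothly asymptotically flat manifold of $q$-admissible order with integrable $L_{(q)}$.

\section{Auxiliary results}

Let $h$ be a smooth symmetric $2$-tensor on an annulus or on the exterior of a ball in $\R^n$. We denote by $\alpha(r)$ and $\beta(r)$ the averages over $S_r$ of $h(\nu,\nu)$ and of $\operatorname{tr}h-h(\nu,\nu)$, respectively, and we put
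$$
\mu(r)=\frac{1}{\omega_{n-1}}\int_{S_r}(h_{ij,i}-h_{ii,j})\nu_j\,dS_r .
$$
It is known that integrating $\mu$ in $r$ removes the derivatives of $h$; this underlies the mass of continuous metrics in \cite{BG}. What matters here is that the resulting expression has a sign when $h\geq0$.

\begin{lemma}\label{ode}
We have
\begin{equation}\label{eq:ode}
(r\beta)'=(n-1)\alpha-r^{2-n}\mu .
\end{equation}
Suppose that $h\geq0$ and $h=O(r^{-\tau})$ near infinity. If $\tau>1$, then $\mu(r)$ cannot be negative for all large $r$. If $\tau=1$, then $\limsup_{r\to\infty}r^{3-n}\mu(r)\geq0$.
\end{lemma}

\begin{proof}
We have $\operatorname{div}(h\nu)=h_{ij,i}\nu_j+(\operatorname{tr}h-h(\nu,\nu))/r$. By the divergence theorem on annuli, the integral of $\operatorname{div}(h\nu)$ over $S_r$ equals $\omega_{n-1}(r^{n-1}\alpha)'$. Hence
$$
\mu=(r^{n-1}\alpha)'-r^{n-2}\beta-r^{n-1}(\alpha+\beta)',
$$
which is \eqref{eq:ode}.

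If $h\geq0$, then $\alpha,\beta\geq0$ and $(r\beta)'\geq-r^{2-n}\mu$. For $\tau>1$, the nonnegative function $r\beta$ tends to zero, so it cannot be strictly increasing near infinity. For $\tau=1$ it is bounded, so its derivative cannot stay above a positive multiple of $1/r$.
\end{proof}

\begin{lemma}\label{scal}
Let $h_{ij}=\langle f_i,f_j\rangle$, where $f$ takes values in $\R^N$. If the graph of $f$ has nonnegative scalar curvature over $S_r$, then
$$
\mu'(r)\geq-C(n)\,r^{n-1}\big(\alpha(r)+\beta(r)\big)\max_{S_r}|D^2f|^2 .
$$
\end{lemma}

\begin{proof}
The vector field $h_{ij,i}-h_{ii,j}=\langle\Delta f,f_j\rangle-\langle f_i,f_{ij}\rangle$ has divergence $\Lambda=|\Delta f|^2-|D^2f|^2$. Thus $\mu'(r)$ is $r^{n-1}$ times the average of $\Lambda$ over $S_r$. By the Gauss equation,
$$
\Scal=g^{ik}g^{jl}\big(\langle B_{ik},B_{jl}\rangle-\langle B_{il},B_{jk}\rangle\big),
$$
where $B_{ij}$ is the normal part of $(0,f_{ij})$. The tangential part of $(0,f_{ij})$ has length at most $|Df||f_{ij}|$. Moreover $0\leq g^{-1}\leq\delta$ and $|g^{ij}-\delta_{ij}|\leq|Df|^2$. It follows that $|\Scal-\Lambda|\leq C(n)|Df|^2|D^2f|^2$. Finally, $\alpha+\beta$ is the average of $|Df|^2$.
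\end{proof}

The following comparison of charts is standard \cite{B,C}. We include its short proof.

\begin{lemma}\label{charts}
Let $x$ and $y=\Phi(x)$ be charts at infinity for $(M,g)$, in both of which $g-\delta=O_1(r^{-\tau})$. Then $D\Phi=A+O(r^{-\tau})$ for an orthogonal matrix $A$. If $\tau>1$, then $\Phi(x)-Ax$ has a limit at infinity.
\end{lemma}

\begin{proof}
Both $|x|$ and $|y|$ are asymptotic to the distance from a fixed point, and $D\Phi^TD\Phi$ tends to the identity. The transformation law of the Christoffel symbols then gives $D^2\Phi=O(r^{-\tau-1})$. A function whose gradient is $O(r^{-1-a})$, with $a>0$, equals a constant plus $O(r^{-a})$, as one sees by integrating along rays and great circles. Apply this to $D\Phi$ and, when $\tau>1$, to $\Phi-Ax$.
\end{proof}

We turn to the construction of embeddings. Let $X$ be a closed $n$-manifold. A smooth map $v:X\to\R^p$ is \emph{free} if its first and second partial derivatives are linearly independent at each point. Free maps exist with $p$ depending only on $n$. We use two theorems of Nash \cite{N} (see also \cite{Gu,Gr}).

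\begin{enumerate}
\item[(N1)] Every smooth metric on $X$ is induced by a smooth embedding into a Euclidean space whose dimension depends only on $n$.
\item[(N2)] If $v$ is free, there are an integer $k$ and a number $\eta>0$ with the following property. For every smooth symmetric tensor $b$ with $\|b\|_{C^k}<\eta$, there is a smooth map $v_b$ such that $v_b^*\delta=v^*\delta+b$ and $\|v_b-v\|_{C^3}\leq1$.
\end{enumerate}

\begin{lemma}\label{uniform}
Let $\mathcal G$ be a family of smooth metrics on $X$ which is uniformly positive definite and bounded in every $C^k$ norm. Then each $\gamma\in\mathcal G$ is induced by a smooth map $u_\gamma:X\to\R^s$, where $s=s(n)$ and $\sup_\gamma\|u_\gamma\|_{C^3}<\infty$.
\end{lemma}

\begin{proof}
Scale a free map $v$ so that $v^*\delta<\gamma$ for all $\gamma\in\mathcal G$, and take $k$ and $\eta$ from (N2). By the Arzel\`a--Ascoli theorem, $\mathcal G$ is covered by finitely many $C^k$ balls of radius $\eta$ with centers $\gamma_j\in\mathcal G$. By (N1), $\gamma_j-v^*\delta=w_j^*\delta$ for some smooth $w_j$. For $\gamma$ in the $j$-th ball, set $u_\gamma=(v_{\gamma-\gamma_j},w_j)$.
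\end{proof}

The next proposition is a weighted form of Nash's theorem. Its proof cuts off immersions into small spheres, a classical device in the subject (compare \cite{Gr}), and does so uniformly over dyadic scales.

\begin{proposition}\label{nash}
Fix a chart at infinity on $M$. Let $h$ be a smooth Riemannian metric on $M$ such that $h=O_\infty(r^{-\tau})$ and $h\geq cr^{-\tau}\delta$ for large $r$, where $c>0$. Then $h=f^*\delta$ for a smooth map $f:M\to\R^{4s}$ with $f=O_3(r^{1-\tau/2})$.
\end{proposition}

\begin{proof}
Take $\theta\in C_c^\infty((-1,1))$ with $\theta\geq0$ and $\sum_{i\in\mathbb Z}\theta(t-i)^2=1$. Then $\theta=1$ near $0$. Fix a large integer $i_0$. For $i>i_0$ let $\chi_i=\theta(\log_2r-i)$. Define $\chi_{i_0}$ by the same formula where $r\geq2^{i_0}$, and let it be $1$ elsewhere. Thus $\sum\chi_i^2=1$ on $M$, and distinct functions $\chi_i$ with indices of the same parity have disjoint supports.

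Put $a_i=2^{i(1-\tau/2)}$. Since $\sum a_i^2\,d\chi_i\otimes d\chi_i=O_\infty(r^{-\tau})$, we can fix $\varepsilon>0$ so that
$$
h'=h-\varepsilon^2\sum_ia_i^2\,d\chi_i\otimes d\chi_i\geq\tfrac12h .
$$
The map $\Theta:\R^s\to\mathbb C^s$ with components $(\varepsilon/\sqrt s)\exp(\sqrt{-1}\sqrt s\,u_a/\varepsilon)$, $1\leq a\leq s$, is an isometric immersion into the sphere of radius $\varepsilon$, and each of its derivatives is bounded.

For $i>i_0$, consider the metric with coefficients $2^{i\tau}h'_{jk}(2^iy)$ on the annulus $1/4<|y|<4$. These metrics are uniformly positive definite and bounded in every $C^k$ norm. Interpolating with $\delta$ by means of one fixed cutoff, we obtain metrics on the torus $\R^n/(10\mathbb Z)^n$ which are unchanged on $1/2\leq|y|\leq2$ and satisfy the hypotheses of Lemma \ref{uniform}. Let $u_i$ be the maps given by that lemma, and set
$$F_i(x)=a_i\,\Theta\big(u_i(2^{-i}x)\big).$$
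For $i=i_0$, extend $h'$ from a neighborhood of $\operatorname{supp}\chi_{i_0}$ to the double of a larger compact domain, choose a map $u$ into $\R^s$ inducing the extended metric, and set $F_{i_0}=a_{i_0}\Theta(u/a_{i_0})$.

For every $i\geq i_0$ we have $|F_i|=\varepsilon a_i$, and $F_i^*\delta=h'$ on $\operatorname{supp}\chi_i$. Since $\langle F_i,dF_i\rangle=0$,
$$
(\chi_iF_i)^*\delta=\chi_i^2h'+\varepsilon^2a_i^2\,d\chi_i\otimes d\chi_i .
$$
Therefore $f=\big(\sum_{i\text{ even}}\chi_iF_i,\ \sum_{i\text{ odd}}\chi_iF_i\big)$ induces $h$. The uniform $C^3$ bound on the $u_i$ gives $f=O_3(r^{1-\tau/2})$.
\end{proof}

\begin{proposition}\label{short}
Let $(M,g)$ be smoothly asymptotically flat of order $\tau$. Let $\Phi:M\to\R^n$ and $\phi:M\to\R$ be smooth maps such that, for large $r$,
$$
\Phi=\rho(r)\,\frac xr,\qquad\rho-r=O_\infty(r^{1-\tau}),\qquad d\phi=O_\infty(r^{-\tau/2}).
$$
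Suppose that $h=g-\Phi^*\delta+d\phi\otimes d\phi$ is positive definite, and that $h\geq cr^{-\tau}\delta$ for large $r$, with $c>0$. Then there is $f:M\to\R^N$, with $N=N(n)$, such that $(\Phi,f,\phi)$ is an isometry onto an asymptotically flat submanifold of $\R^n\times\R^{N,1}$ of order $\tau$. The image lies in Euclidean space if $\phi=0$, and it is an entire graph if $\Phi$ is a diffeomorphism.
\end{proposition}

\begin{proof}
For large $R$, the map $\Phi$ sends $\{r>R\}$ diffeomorphically onto the exterior of a closed ball, and sends $K=M\setminus\{r>R\}$ into that ball. Cutting off and scaling a Whitney embedding, we find a compactly supported $W:M\to\R^{2n+1}$ which is injective on $K$ and satisfies $W^*\delta<h$. Since $h=O_\infty(r^{-\tau})$, Proposition \ref{nash} gives a map $f_0$ inducing $h-W^*\delta$.

With $f=(W,f_0)$, the map $(\Phi,f,\phi)$ is isometric, proper and injective. Outside $K$ its image is the graph of $(f,\phi)\circ\Phi^{-1}$. As $D(\Phi^{-1})=O_2(1)$, the differential of this map is $O_2(r^{-\tau/2})$.
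\end{proof}

Our last auxiliary result concerns the vector field
$$Y=-\sum_{i,k}\Omega_k(T_{ik})E_i,$$
which is globally defined on a submanifold as in Theorem \ref{T5}.

\begin{proposition}\label{div}
We have $\operatorname{div}_gY=\frac12JL_{(q)}-Q_{(q)}$. On the end, in graph coordinates, $Y=JP_{(q)}^{ijkl}g_{jk,l}\,\partial_i$.
\end{proposition}

\begin{proof}
The tensor $P_{(q)}^{ijkl}$ is divergence free and antisymmetric in $i,j$, so the Codazzi equation gives $\sum_i\nabla^\perp_iT_{ik}=0$. The Gauss equation gives $\sum_{i,k}\langle T_{ik},B_{ik}\rangle=\frac12L_{(q)}$. Choose the frame so that $\nabla E_l=0$ at a given point. There the ambient derivative $\bar D$ satisfies
$$
\bar D_{E_i}E_l=B_{il},\qquad\sum_i\bar D_{E_i}T_{ik}=-\sum_{i,l}\langle T_{ik},B_{il}\rangle E_l .
$$
Now differentiate $-\Omega_k(T_{ik})$ along $E_i$ and sum over $i$ and $k$. The $k$-th slot contributes $J\sum\langle T_{ik},B_{ik}\rangle$, and the other slots contribute $-Q_{(q)}$.

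Let $\pi$ be the projection onto $\R^n$. On the end, the Gauss formula $(0,f_{jl})=\Gamma_{jl}^p\partial_p+B_{jl}$ shows that $\pi B_{jl}=-\pi(\Gamma_{jl}^p\partial_p)$. Since $\Omega$ depends only on the projections of its arguments, $\sum_k\Omega_k(B_{jl})E_k=-J\Gamma_{jl}^p\partial_p$. In coordinates, therefore,
$$
Y^i=JP_{(q)}^{ijkl}g_{kp}\Gamma^p_{jl}=\tfrac12JP_{(q)}^{ijkl}(g_{jk,l}+g_{kl,j}-g_{jl,k})=JP_{(q)}^{ijkl}g_{jk,l},
$$
by the antisymmetry in $k,l$.
\end{proof}

\section{Proof of the theorems}

\begin{proof}[Proof of Theorem \ref{T1}]
If $n\geq4$ then $\tau>1$, and if $n=3$ we may take $\tau=1$. On the end, $h_{ij}=\langle f_i,f_j\rangle$ is nonnegative and $\mu(r)\to2(n-1)\madm$. Lemma \ref{ode} therefore gives $\madm\geq0$.

Suppose now that $\madm=0$ and that $\Scal\geq0$ for large $r$. Put $\gamma=2\tau+2-n>0$ and
$$
I(r)=\int_r^\infty t^{n-3-\tau}(\alpha+\beta)\,dt=O(r^{-\gamma}).
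$$
Integrating the inequality of Lemma \ref{scal} from $r$ to infinity, we get
\begin{equation}\label{muI}
\mu(r)\leq CI(r).
\end{equation}

We claim that $r\beta\to0$. This is clear if $\tau>1$, so let $n=3$ and $\tau=1$. Then $r\beta$ is bounded and $\mu\leq C/r$, so \eqref{eq:ode} shows that $\int^\infty\alpha\,dt<\infty$. Regard $F(r)=f(r\,\cdot)$ as a curve in $L^2(S^2;\R^N)$, with the normalized measure. Since $\|F'\|^2=\alpha$, the Cauchy--Schwarz inequality gives $\|F(r)\|=o(r^{1/2})$. The decay of $Df$ and $D^2f$ gives $\|\Delta_{S^2}F(r)\|=O(r^{1/2})$. Hence
$$
r^2\beta=\|\nabla_{S^2}F\|^2\leq\|F\|\,\|\Delta_{S^2}F\|=o(r),
$$
and the claim follows.

We may thus integrate \eqref{eq:ode} from $r$ to infinity. For large $R$, let $K=\sup_{r\geq R}r^\gamma I(r)$, which is finite. By \eqref{muI}, for $r\geq R$,
$$
r\beta(r)+(n-1)\int_r^\infty\alpha\,dt=\int_r^\infty t^{2-n}\mu\,dt\leq CKr^{1-2\tau}.
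$$
Here and below $C$ does not depend on $R$. Both terms on the left are nonnegative, so $\int_r^{2r}(\alpha+\beta)\,dt\leq CKr^{1-2\tau}$. Summing over dyadic intervals, we find
$$
I(r)\leq CK\sum_{j\geq0}(2^jr)^{n-2-3\tau}\leq CKr^{-\gamma-\tau}.
$$
Thus $K\leq CR^{-\tau}K$, and $K=0$ once $R$ is large. Since $\alpha+\beta$ is the average of $|Df|^2$, the map $f$ is constant for $r\geq R$. This proves the second assertion.

Finally, let $\Scal\geq0$ everywhere. After a translation, $M$ contains the exterior of a ball in $\Pi=\R^n\times\{0\}$. Let $r_0$ be the infimum of the radii $R$ such that $\Pi\cap\{|x|>R\}\subset M$, and suppose that $r_0>0$. Being closed, $M$ contains the sphere $S_{r_0}\subset\Pi$, along which it is tangent to $\Pi$. Near this sphere, $M$ is therefore the graph of a smooth map $f$ on an annulus, with $f=0$ for $r\geq r_0$.

For $r<r_0$ close to $r_0$, put $I_0(r)=\int_r^{r_0}(\alpha+\beta)\,dt$. Since $\mu(r_0)=\beta(r_0)=0$, Lemma \ref{scal} gives $\mu\leq CI_0$, and \eqref{eq:ode} gives
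$$
r\beta(r)+(n-1)\int_r^{r_0}\alpha\,dt\leq C(r_0-r)I_0(r).
$$
As $I_0$ is nonincreasing, it follows that $I_0(r)\leq C'(r_0-r)I_0(r)$. Hence $I_0$, and with it $f$, vanishes near $r_0$. This contradicts the choice of $r_0$. So $r_0=0$ and $\Pi\subset M$, and connectedness gives $M=\Pi$.
\end{proof}

\begin{rmk}
For $n\geq4$, integrating \eqref{eq:ode} expresses the mass of any submanifold as in Theorem \ref{T1} as a limit of nonnegative quantities:
$$
\madm=\frac{n-3}{2(n-1)}\lim_{r\to\infty}r^{n-3}\Big(r\beta(r)+(n-1)\int_r^\infty\alpha\,dt\Big).
$$
\end{rmk}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $w(r)=1-ar^{-\tau}$. We choose $a$, and then $R$, so large that
\begin{equation}\label{w}
0<w\leq1\quad\text{and}\quad g-w^2\delta\geq cr^{-\tau}\delta\qquad\text{for }r\geq R,
\end{equation}
with $c>0$. Let $\chi:\R\to[0,1]$ be smooth, with $\chi=0$ on $(-\infty,2R]$ and $\chi=1$ on $[3R,\infty)$. We shall use that the singular values of the differential of $\rho(r)x/r$ are $|\rho'|$ and $|\rho|/r$.

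(i) Let $\rho(r)=\int_R^r\chi w\,dt$. Put $\Phi=\rho(r)x/r$ for $r\geq R$, and $\Phi=0$ on the rest of $M$. Since $w$ is nondecreasing, both $\rho'$ and $\rho/r$ lie in $[0,w]$. Hence $g-\Phi^*\delta$ is positive definite on $M$ and is at least $cr^{-\tau}\delta$ for $r\geq R$. For large $r$,
$$
\rho=r-\frac{a}{1-\tau}\,r^{1-\tau}+\text{const},
$$
and the constant is $O_\infty(r^{1-\tau})$ because $\tau\leq1$. Proposition \ref{short} applies with $\phi=0$.

If $M=\R^n$, use instead $\rho(r)=\int_0^r\big(\chi w+\varepsilon(1-\chi)\big)\,dt$ for all $r\geq0$. Here $0<\varepsilon\leq w(R)$ is so small that $\varepsilon^2\delta<g$ on $\{r\leq R\}$. The same bounds hold for $r\geq R$, and $\Phi=\varepsilon x$ for $r\leq R$. Now $\Phi$ is a diffeomorphism, so we obtain an entire graph.

(ii) Let $\rho=\chi rw$, and define $\Phi$ as in the first part of (i). Then $0\leq\rho/r\leq w$ and $\rho-r=O_\infty(r^{1-\tau})$. The function $(\rho')^2-w^2$ is negative on $[R,2R]$, and is at most $b^2r^{-\tau}$ on $[2R,\infty)$ for some constant $b$. Choose a smooth function $\phi(r)$ which vanishes near $R$ and satisfies $\phi'=br^{-\tau/2}$ for $r\geq2R$, and extend it by zero to $M$. Then $(\rho')^2-(\phi')^2\leq w^2$, so that
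$$\Phi^*\delta-d\phi\otimes d\phi\leq w^2\delta\qquad\text{for }r\geq R.$$
By \eqref{w}, Proposition \ref{short} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Write $\tau=\tau_q$. The three cases are $\tau<1$, $\tau=1$ and $\tau>1$, so (i) is contained in Theorem \ref{T2}. For some $\varepsilon>0$,
\begin{equation}\label{expansion}
g-\delta=\frac{2m}{\tau}\,r^{-\tau}\delta+O_\infty(r^{-\tau-\varepsilon}).
\end{equation}

Suppose that $m>0$. Then \eqref{w} holds with $w=1$ and $R$ large. If $\tau=1$, the proof of Theorem \ref{T2}(i), including its last paragraph, applies with this $w$, since now $\rho=r+\text{const}$ for large $r$. If $\tau>1$, choose a metric $h$ on $M$ which equals $g-\delta$ for large $r$. Proposition \ref{nash} gives an asymptotically flat map $f$ of order $\tau$ with $g=\delta+f^*\delta$ for large $r$.

Conversely, let $\tau\geq1$, and suppose that $g$ is the metric of a Euclidean graph of order $\tau$ in a chart at infinity $y=\Phi(x)$. In particular, $g\geq\Phi^*\delta$. By Lemma \ref{charts}, after an orthogonal change of $y$ we have $\Phi=x+\xi$ with $D\xi=O(r^{-\tau})$. The tensor
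$$
h_{ij}=g_{ij}-\delta_{ij}-\xi_{i,j}-\xi_{j,i}=(g-\Phi^*\delta)_{ij}+\langle\partial_i\xi,\partial_j\xi\rangle
$$
is nonnegative and is $O(r^{-\tau})$. The terms containing $\xi$ contribute to $\mu$ the flux of the field $\partial_i(\xi_{i,j}-\xi_{j,i})$ through $S_r$, which vanishes by Stokes' theorem. Hence \eqref{expansion} gives
$$\mu(r)=\big(2(n-1)m+o(1)\big)\,r^{n-2-\tau}.$$
By Lemma \ref{ode}, $m$ cannot be negative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
The inequality $(n-2q)/(q+1)<1$ is equivalent to $n\leq3q$. In that case we may lower the order of the metric to a $q$-admissible number less than $1$, and (i) follows from Theorem \ref{T2}(i).

For the other parts, fix a radial function $\zeta\in C_c^\infty(\R^n)$ with $0\leq\zeta\leq1$ and $\zeta=1$ on the unit ball $B_1$. Fix also $\eta\in C_c^\infty(B_1)$ with $0\leq\eta\leq1$ and $\eta=1$ near the origin.

(ii) Here $n\geq4$, and every $q$-admissible order exceeds $1$. Put $\psi=-x_3^2\eta$ and
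$$
k=k_{11}\,dx_1^2+k_{22}\,dx_2^2,\qquad k_{11}=(\Delta-\partial_2^2)\psi,\qquad k_{22}=-(\Delta-\partial_1^2)\psi .
$$
The linearized scalar curvature of $k$ is
$$k_{ij,ij}-\Delta\operatorname{tr}k=-(\Delta-\partial_1^2)k_{11}-(\Delta-\partial_2^2)k_{22}=0.$$
Thus the scalar curvature of $g_\varepsilon=\delta+\varepsilon k$ is $O(\varepsilon^2)$, and it is supported in $B_1$. On the $x_1$-axis, $k_{11}=-2\eta$.

Let $v>0$ be the solution of $-\Delta v=\zeta$ which vanishes at infinity, and set
$$u=1+\varepsilon^{3/2}v,\qquad g=u^{4/(n-2)}g_\varepsilon .$$
Outside a ball, $v$ is a positive multiple of $r^{2-n}$, so $g$ is a Schwarzschild metric of positive mass there. The scalar curvature of $g$ has the sign of
$$-\frac{4(n-1)}{n-2}\Delta_{g_\varepsilon}u+\Scal(g_\varepsilon)\,u .$$
Outside $B_1$ this is a positive multiple of $\zeta$. On $B_1$ it equals $\frac{4(n-1)}{n-2}\varepsilon^{3/2}+O(\varepsilon^2)$. Hence $\Scal(g)\geq0$ for small $\varepsilon>0$. Since $n\geq4$, the function $v$ is integrable along the $x_1$-axis, and for small $\varepsilon>0$ we obtain
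\begin{equation}\label{shortcut}
\int_{-\infty}^\infty\big(g_{11}(te_1)-1\big)\,dt=-2\varepsilon\int_{-\infty}^\infty\eta(te_1)\,dt+O(\varepsilon^{3/2})<0 .
\end{equation}

Suppose that $(\R^n,g)$ were isometric to an asymptotically flat submanifold of Euclidean space of order greater than $1$. Composing with the projection onto $\R^n$, we would get a $1$-Lipschitz map $\Phi:(\R^n,g)\to(\R^n,\delta)$ which restricts to a chart at infinity. By Lemma \ref{charts}, as $L\to\infty$,
$$
2L+o(1)=|\Phi(Le_1)-\Phi(-Le_1)|\leq\int_{-L}^L\sqrt{g_{11}}\,dt\leq2L+\frac12\int_{-L}^L(g_{11}-1)\,dt .
$$
This contradicts \eqref{shortcut}.

(iii) Let $U=(1+r^2)^{(2-n)/2}$, and let $u$ be the radial solution of $\Delta u=\zeta\Delta U$ which equals $U$ on $B_1$. Then $u$ is superharmonic, while $u-U$ is nondecreasing and not constant. Hence $u>0$, and $u=a+br^{2-n}$ for large $r$, with $a,b>0$. The metric $g_0=(u/a)^{4/(n-2)}\delta$ has nonnegative scalar curvature, is Schwarzschild of positive mass outside a ball, and is a round hemisphere on $B_1$. The first two properties survive $C^2$-small perturbations supported in $\operatorname{supp}\eta$.

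If a Euclidean submanifold has flat normal bundle, then at each point some orthonormal basis diagonalizes $B$. By the Gauss equation, in that basis
\begin{equation}\label{pure}
R_{ijkl}=0\quad\text{unless}\quad\{i,j\}=\{k,l\}.
\end{equation}
The algebraic curvature tensors which satisfy \eqref{pure} in some orthonormal basis are a smooth image of $O(n)\times\R^{n(n-1)/2}$, which has dimension $n(n-1)$. For $n\geq4$ this is less than $n^2(n^2-1)/12$, the dimension of the space of all algebraic curvature tensors. Hence there are arbitrarily small algebraic curvature tensors $Z$ for which $g_0+\eta Z_{ikjl}x_kx_l\,dx_idx_j$ violates \eqref{pure} at the origin in every orthonormal basis. This settles the case $n\geq4$.

For $n=3$ we use left-invariant metrics on $S^3$, as described by Milnor \cite{M}. Given $c_1,c_2,c_3>0$, there is such a metric with an orthonormal frame satisfying
$$\nabla_{E_1}E_2=c_1E_3,\qquad\nabla_{E_1}E_3=-c_1E_2,$$
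and the cyclic permutations of these relations. The frame diagonalizes the Ricci tensor, with eigenvalues $2c_2c_3$, $2c_3c_1$ and $2c_1c_2$. The round metrics correspond to $c_1=c_2=c_3$. Take the $c_i$ distinct and close to the value for $(B_1,g_0)$, let $g_1$ be the resulting metric on $B_1$, and put $g=g_0+\eta(g_1-g_0)$.

Suppose that $g$ has an isometric immersion with flat normal bundle. Near the origin the Ricci eigenvalues are distinct. By \eqref{pure}, a basis which diagonalizes $B$ also diagonalizes the Ricci tensor, so $B(E_i,E_j)=\delta_{ij}\kappa_i$ for some normal fields $\kappa_i$. Then $(\nabla_{E_1}B)(E_2,E_3)=c_1(\kappa_2-\kappa_3)$, and the Codazzi equation gives
$$c_1(\kappa_2-\kappa_3)=c_2(\kappa_3-\kappa_1)=c_3(\kappa_1-\kappa_2).$$
The three differences add up to zero and the $c_i$ are positive, so $\kappa_1=\kappa_2=\kappa_3$. The Gauss equation now forces the Ricci eigenvalues to coincide, a contradiction.
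\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
On the end, $J\,dM=dx_1\cdots dx_n$. By Proposition \ref{div}, the flux of $Y$ through $\{|x|=r\}\subset M$ is therefore exactly the integral in \eqref{GBC}. The projection onto $\R^n$ of a normal vector $\eta$ has length at most $|Df||\eta|$. Hence
$$Q_{(q)}=O\big(|Df|^2|D^2f|^{2q}\big)=O\big(r^{-(q+1)\tau-2q}\big),$$
which is integrable because $\tau$ is $q$-admissible. The divergence theorem and Proposition \ref{div} now give \eqref{formula}.

If $M$ is a Euclidean submanifold with flat normal bundle, choose a basis which diagonalizes $B$. Then \eqref{pure} holds, and $P_{(q)}$ has the same property. So $T_{ik}=0$ for $i\neq k$, and $B_{il}=0$ for $i\neq l$. Every term of $Q_{(q)}$ has $k\neq l$, and hence vanishes.
\end{proof}

\begin{rmk}
Two matters are not decided here. First, for $n>3q$ the sign of $m$ governs only the end. Theorem \ref{T4}(ii) shows that there are further global obstructions, and we have no intrinsic description of all of them. Second, we do not decide whether $L_{(q)}\geq0$ implies $\mathrm{m}_q\geq0$ when $q\geq2$. For $2q<n\leq3q$, Theorem \ref{T4}(i) does show that this problem for graphs of arbitrary codimension contains the problem for all smoothly asymptotically flat metrics on $\R^n$.
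\end{rmk}

\end{document}
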